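\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}

\title[Legendre fields in all dimensions]{Generalized Frobenius manifolds: Legendre fields in all dimensions and their algebraic solutions}
\author{Claude}
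\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classification of homogeneous Legendre fields is extended from semi-simple Frobenius manifolds of dimension two to all germs of generalized Frobenius manifolds. It leads to a classification of the regular germs in every dimension. For semi-simple manifolds with indecomposable Stokes matrix we then find all algebraic Legendre fields that are not polynomial along the unity, which gives a Schwarz list in every dimension. Unless the new charge is an odd integer, such a field forces the dimension to be at most eight. This bound is attained by manifolds with an algebraic prepotential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution $F$ of the WDVV equations
\[
F_{\alpha\beta\rho}\,\eta^{\rho\sigma}F_{\sigma\gamma\tau}=F_{\gamma\beta\rho}\,\eta^{\rho\sigma}F_{\sigma\alpha\tau}
\]
makes the tangent spaces of a flat manifold into commutative, associative algebras. With an Euler field $E$ and a flat unity $e$ one has a Frobenius manifold \cite{D96}. If $e$ is not required to be flat one has a generalized Frobenius manifold \cite{LQZ1}. Examples live on orbit spaces of affine Weyl groups \cite{JLTZ} and on Hurwitz spaces \cite{Ma}. The two notions are linked by the Legendre transformations of Strachan and Stedman \cite{SS,LQZ2}, which keep the product and replace the metric by $\eta(\delta\circ X,\delta\circ Y)$ for a suitable vector field $\delta$.

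Bedell, Feigin, Kaminski, Proserpio and Strachan classified the homogeneous Legendre fields of two-dimensional semi-simple Frobenius manifolds: they are given by solutions of a hypergeometric equation \cite[Theorem 4.1]{BFKPS}. They then used Schwarz's list to pick out algebraic solutions \cite[Example 4.1]{BFKPS}. In higher dimensions they determined the fields whose new charge $\tilde d$ equals $1$ \cite[Theorem 3.3]{BFKPS}.

Here both the classification and the search for algebraic solutions are carried out in every dimension. Theorem \ref{thm:fields} identifies the homogeneous Legendre fields at any point $p$ with the invertible holomorphic solutions of
\[
(E_p\circ{}-\lambda)\,\frac{dy}{d\lambda}=\Bigl(\mu+\frac{\tilde d}{2}\Bigr)y\,,
\]
where $\mu$ is the grading operator. Semi-simplicity is not needed, and $p$ may lie on the discriminant or the caustic. From dimension three onwards a generalized Frobenius manifold need not be a Legendre transform of any Frobenius manifold, even if it is not a product (Example \ref{ex:three}). Theorem \ref{thm:germs} therefore classifies the regular germs directly.

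The main result, Theorem \ref{thm:main}, concerns algebraic solutions. Suppose that the manifold is semi-simple, with indecomposable Stokes matrix, and set aside the \emph{elementary} fields, those annihilated by a power of $\nabla_e$. Then an algebraic Legendre field of charge $\tilde d$ exists if and only if the reflection group $W$ of the manifold is finite, an explicit inequality on the spectrum holds, and
\begin{itemize}
\item[(a)] either $\tilde d$ is an odd integer,
\item[(b)] or the data appear in Table \ref{tab}.
\end{itemize}
In each case all the algebraic fields are found. The table has one infinite series, in dimension two, and finitely many further lines. It ends in dimension eight with $W=E_8$, and every line is realized by algebraic solutions of the WDVV equations.

Several ingredients come from earlier work. Away from the discriminant the system above is the one satisfied by the gradients of Dubrovin's twisted periods; he computed their monodromy and related some of them to Shephard groups \cite{D04}. For a flat unity, initial condition theorems are due to David and Hertling \cite{DH} and to Kawakami and Mano \cite{KM}, and we use Malgrange's unfolding in the form recalled in \cite{DH}. Finite real reflection groups were shown to govern algebraic solutions in dimension three by Dubrovin and Mazzocco \cite{DM}. Testing finiteness by the definiteness of a Hermitian form in all embeddings is the method of Beukers and Heckman \cite{BH}; see \cite{N} for a recent use.

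Section \ref{sec:pre} fixes notation and Section \ref{sec:fields} proves the two general theorems. Section \ref{sec:mono} finds the possible finite monodromy groups, and Section \ref{sec:alg} classifies the algebraic fields. Examples and comments close the paper.

\section{Preliminaries}\label{sec:pre}

All objects are holomorphic.

\begin{defn}
A generalized Frobenius manifold of charge $d$ is an $n$-dimensional manifold $M$ with a flat metric $\eta$, a commutative associative product $\circ$ with unity $e$, and a vector field $E$. One requires that $\eta(X\circ Y,Z)$ and its covariant derivative are totally symmetric, and that
\[
\Lie_E\circ=\circ\,,\qquad \Lie_E\eta=(2-d)\,\eta\,.
\]
It is a Frobenius manifold if $\nabla e=0$.
\end{defn}

The operator $\mu=\frac{2-d}{2}-\nabla E$ is flat and skew-adjoint. Its eigenvalues are denoted by $\mu_\alpha$; we do not assume that it is diagonalizable. Near a point $p$, flat fields identify all tangent spaces with $T=T_pM$, so that vector fields become $T$-valued functions. Write $C_X=X\circ{}$ and $\cU=C_E$. The symmetry of $\nabla\circ$ says that $C_X=X(B)$ for an operator-valued function $B$, the Hessian of the prepotential, which we normalize by $B(p)=0$. For flat $X$ one has $(\Lie_E\circ)(X,\cdot)=X(\cU)+[C_X,\nabla E]$. Hence $\Lie_E\circ=\circ$ is equivalent to
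\begin{equation}\label{eq:U}
X(\cU)=C_X+[C_X,\mu]\,,\qquad\text{that is,}\qquad \cU=\cU_p+B+[B,\mu]\,.
\end{equation}

A homogeneous Legendre field is an invertible field with $\nabla_X\delta=X\circ\nabla_e\delta$ and $[E,\delta]=\kappa\delta$. The metric $\eta(\delta\circ X,\delta\circ Y)$ then defines a generalized Frobenius manifold $M_\delta$ of charge $\tilde d=d-2-2\kappa$, with connection $\delta^{-1}\circ\nabla_X(\delta\circ Y)$, and $\delta^{-1}$ transforms it back to $M$ \cite{SS,LQZ2,BFKPS}. We call $\tilde d$ the charge of $\delta$ and put $\nu=\tilde d/2$ throughout. Since $[E,\delta]=\nabla_E\delta-\nabla_\delta E$, the equations for $\delta$ read
\begin{equation}\label{eq:L}
X(\delta)=C_X\,e(\delta)\,,\qquad \cU\,e(\delta)+(\mu+\nu)\,\delta=0\,.
\end{equation}
Let $\cS_\nu$ be the vector space of germs at $p$ of all solutions, invertible or not. The unity lies in $\cS_{d/2}$.

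\section{Legendre fields in arbitrary dimension}\label{sec:fields}

\begin{thm}\label{thm:fields}
Let $(M,p)$ be any germ of a generalized Frobenius manifold and let $\nu\in\CC$. Restriction to the integral curve of $-e$ through $p$, with parameter $\lambda$, is an isomorphism from $\cS_\nu$ onto the space of solutions of
\begin{equation}\label{eq:O}
(\cU_p-\lambda)\,y'=(\mu+\nu)\,y
\end{equation}
that are holomorphic at $\lambda=0$. In particular, if $E_p$ is invertible, then every invertible vector of $T$ is the value of exactly one homogeneous Legendre field of each charge.
\end{thm}

\begin{proof}
Choose coordinates $(s,x_1,\dots,x_{n-1})$ centred at $p$ with $e=\partial_s$. Put $C_a=\partial_aB$ and $D_a=\partial_a-C_a\partial_s$. The first equation in \eqref{eq:L} says that $D_a\delta=0$ for all $a$. The $C_a$ commute, and they do not depend on $s$ because $\partial_sB=1$. So the $D_a$ commute with each other and with $\partial_s$.

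Given $\delta$ on the $s$-axis, solve $D_1\delta=0$ on $x_2=\dots=x_{n-1}=0$ by the Cauchy--Kovalevskaya theorem, then $D_2\delta=0$ on $x_3=\dots=x_{n-1}=0$, and so on. At step $b$ each $D_a\delta$ with $a<b$ is annihilated by $D_b$ and has zero initial value, so it vanishes. Thus any holomorphic data on the axis extend uniquely to a solution of the first equation.

For this extension put $\omega=\cU\,\partial_s\delta+(\mu+\nu)\delta$. By \eqref{eq:U},
\[
D_a\omega=\bigl(\partial_a\cU-C_a+[\mu,C_a]\bigr)\partial_s\delta+[\cU,C_a]\,\partial_s^2\delta=0\,.
\]
Hence $\omega$ vanishes if and only if it vanishes on the axis. There $\cU=\cU_p+s$, and $\omega=0$ is \eqref{eq:O} with $\lambda=-s$.
\end{proof}

If $n=2$ and $\cU_p$ has distinct eigenvalues, then \eqref{eq:O} has three regular singular points and is a hypergeometric system. This is the case treated in \cite[Theorem 4.1]{BFKPS}.

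Following \cite{DH}, call a germ \emph{regular} if $\cU_p$ has a cyclic vector. Jordan blocks of any size and the eigenvalue zero are allowed.

\begin{thm}\label{thm:germs}
Isomorphism classes of regular germs of generalized Frobenius manifolds of charge $d$ correspond bijectively to isomorphism classes of tuples $(T,\eta,\cU_p,\mu,y)$, where
\begin{itemize}
\item[(i)] $\eta$ is a non-degenerate symmetric form on a vector space $T$, the operator $\cU_p$ is self-adjoint and $\mu$ is skew-adjoint;
\item[(ii)] $y$ is a solution of \eqref{eq:O} with $\nu=d/2$, holomorphic at $0$, and $y(0)$ is cyclic for $\cU_p$.
\end{itemize}
The germ is a Legendre transform of a Frobenius manifold if and only if some eigenvector of $\mu$ is cyclic for $\cU_p$.
\end{thm}

\begin{proof}
On a regular germ the $C_X$ fill out the commutant $\CC[\cU]$ of $\cU$, so the cyclic vectors are the invertible ones. We attach a tuple to the germ by taking for $y$ the restriction of $e$.

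Conversely, let a tuple be given. For self-adjoint operators $B$ near $0$ define $\cU$ by \eqref{eq:U}, and consider the rank $n$ distribution $\CC[\cU]$. If $X,Y$ are sections of it, differentiating $[\cU,Y]=0$ gives $[\cU,X(Y)]=-[[X,\mu],Y]$. This is symmetric in $X$ and $Y$, because these operators commute. So $X(Y)-Y(X)$ lies in $\CC[\cU]$ and the distribution is integrable. Let $M$ be its leaf through $0$. The tangent spaces of $M$ are algebras of operators; we put $C_X=X(B)$, $e=1$ and $E=\cU$.

The proof of Theorem \ref{thm:fields} used only these data, so $y$ extends uniquely to a $T$-valued solution $\varepsilon$ of \eqref{eq:L}. The $T$-valued form $\theta(X)=C_X\varepsilon$ is an isomorphism since $y(0)$ is cyclic. It is closed since $d\theta(X,Y)=[C_Y,C_X]\,e(\varepsilon)=0$. Hence $\theta^*\eta$ is a flat metric with flat trivialization $\theta$. In this trivialization multiplication by $X$ is the self-adjoint operator $X(B)$, which gives the two symmetry axioms. Finally \eqref{eq:U} and \eqref{eq:L} give
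\[
X(\theta(E))=X(\cU\varepsilon)=(1-\nu-\mu)\,\theta(X)\,.
\]
So $\nabla E=\frac{2-d}{2}-\mu$, and with \eqref{eq:U} both conditions on $E$ follow. The tuple of this germ is the given one.

If the tuple came from a germ, then the Hessian $B$ maps that germ isomorphically onto the leaf, and $\varepsilon=e$ by uniqueness. So the two constructions are mutually inverse. For the last claim, $M_\delta$ has a flat unity exactly when $\delta$ is flat, and a flat field is homogeneous exactly when it is an eigenvector of $\mu$.
\end{proof}

\section{Monodromy of Legendre fields}\label{sec:mono}

\subsection{Canonical coordinates}

In this section and the next, $M$ is semi-simple and $n\geq2$. The eigenvalues $u_i$ of $\cU$ are canonical coordinates. We choose $p$ so that the $\im u_i$ are non-zero and $\im u_1>\dots>\im u_n$. Vector fields are written as columns in the orthonormal frame $f_i$ of normalized idempotents. Then $\cU$ becomes $U=\operatorname{diag}(u_i)$ and $\mu$ becomes a skew matrix $V(u)$. The metric of $M_\delta$ is $\sum\delta_i^2\,du_i^2$, and the Legendre equation is
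\begin{equation}\label{eq:rot}
\partial_j\delta_i=\frac{V_{ij}}{u_j-u_i}\,\delta_j\qquad(i\neq j)\,.
\end{equation}
We identify $\delta\in\cS_\nu$ with the function $y=\delta(u_1-\lambda,\dots,u_n-\lambda)$. It solves
\begin{equation}\label{eq:O2}
(U-\lambda)\,y'=(V+\nu)\,y
\end{equation}
on the $\lambda$-plane cut along the rays $u_i+\mathbb{R}_{\leq0}$. The operator $\partial_\lambda=-\nabla_e$ maps $\cS_\nu$ to $\cS_{\nu+1}$. Let $R_i$ denote the monodromy around $\lambda=u_i$; it does not depend on $u$.

\begin{defn}
A field $\delta\in\cS_\nu$ is \emph{algebraic} if the $\delta_i$ are algebraic functions of $u$. It is \emph{elementary} if it is polynomial in $\lambda$, that is, if $\nabla_e^m\delta=0$ for some $m$. The manifold is algebraic, or elementary, if its unity is. The \emph{reflection group} $W$ of $M$ is the group generated by the $R_i$ on $\cS_{1/2}$, the space of gradients of flat coordinates of the intersection form.
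\end{defn}

Thus $M_\delta$ is algebraic or elementary exactly when $\delta$ is. A manifold is algebraic if and only if $\eta$, $\circ$ and $E$ have algebraic components in some coordinates, as they do when the prepotential is algebraic. By \eqref{eq:rot}, an invertible algebraic field forces $V$ to be algebraic.

\subsection{Stokes data}

Let $\cY$ be the $n$-dimensional space of solutions $\xi(u,z)$ of
\begin{equation}\label{eq:z}
\nabla_X\xi=-z\,C_X\xi\,,\qquad z\,\partial_z\xi=(V-zU)\,\xi\,.
\end{equation}
We use three standard facts. They involve only $V(u)$, so the flatness of $e$ plays no part.

\begin{itemize}
\item[(S1)] \cite[Lecture 4]{D99} There is a basis $\xi_i$ of $\cY$ determined by $e^{zu_i}\xi_i=f_i+O(1/z)$ in a sector $|\arg z|<\frac\pi2+\epsilon$. The pairing $\chi(\xi,\xi')=\xi(e^{\pi i}z)^T\xi'(z)$ is constant. Its matrix $S=(s_{ij})$ in this basis, the Stokes matrix, is upper unitriangular. The monodromy of $\cY$ around $z=0$ is $-w$, where
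\[
w=-S^{-1}S^T.
\]
\item[(S2)] \cite[Lecture 4]{D99} Continue $V$ and $\cY$ along an elementary braid that exchanges $u_i$ and $u_{i+1}$. Up to signs, the basis attached to the end point arises from the continued basis by the mutation $(\xi_i,\xi_{i+1})\mapsto(\xi_{i+1}-s_{i,i+1}\xi_i,\ \xi_i)$ or by its inverse, according to the orientation.
\item[(S3)] \cite{BJL}, \cite[Section 4]{D04} For $\nu\notin\ZZ$ the Hankel integral
\[
L_\nu\xi=\frac1{2\pi i}\int z^{\nu-1}e^{\lambda z}\xi\,dz\qquad(\lambda\gg0)
\]
maps $\cY$ to $\cS_\nu$, and $\partial_\lambda L_\nu=L_{\nu+1}$. The solutions $\phi_i=L_\nu\xi_i$ satisfy
\[
\phi_i=\frac{(\lambda-u_i)^{-\nu}}{\Gamma(1-\nu)}\bigl(f_i+O(\lambda-u_i)\bigr)\,,\qquad R_i\phi_j=\phi_j-G_{ij}\,\phi_i\,,
\]
where $q=-e^{-2\pi i\nu}$ and $G=qS+S^T$. These identities are holomorphic in $\nu$, so they hold also when $\det G=0$.
\end{itemize}

The exponents of \eqref{eq:O2} at $u_i$ are $0,\dots,0,-\nu$. So for $\nu\notin\ZZ$ every $y\in\cS_\nu$ is, near $u_i$, a constant multiple of $\phi_i$ plus a holomorphic solution. Consequently $R_i-1$ has image $\CC\phi_i$, and the fields fixed by all the $R_i$ are the elementary ones. Write $\cR_\nu$ for the span of the $\phi_i$.

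\emph{From now on $S$ is assumed to be indecomposable}: the graph joining $i$ and $j$ when $s_{ij}\neq0$ is connected. Then every non-zero $\delta\in\cS_\nu$ is generically invertible. Indeed, if some but not all of the $\delta_i$ vanished identically, \eqref{eq:rot} would split $V$, and hence $S$, into blocks. Applied to an eigenvector of $\mu$, this shows that $M$ is generically a Legendre transform of a Frobenius manifold.

For $q\neq0,-1$, let $\Gamma(S,q)$ be the group generated on $\cY/\ker G$ by the reflections $\xi_j\mapsto\xi_j-G_{ij}\xi_i$, which we again call $R_i$.

\begin{lem}\label{lem:reduce}
\leavevmode
\begin{itemize}
\item[(i)] If $\cS_\nu$ contains a non-elementary algebraic field, then $\nu\notin\ZZ$ and $\cR_\nu$ has finite monodromy.
\item[(ii)] For $\nu\notin\ZZ$, the space $\cR_\nu$ has finite monodromy if and only if $\Gamma(S,q)$ is finite and $L_\nu(\ker G)=0$. In that case $\cR_\nu\cong\cY/\ker G$.
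\item[(iii)] If $\cR_{1/2}$ has finite monodromy, then $\cS_{1/2}$ is the direct sum of $\cR_{1/2}$ and the elementary fields, and $W\cong\Gamma(S,1)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The vectors with finite orbit form an invariant subspace on which the monodromy is finite. It contains the given field $y$. Suppose that $\nu\in\ZZ$. Then the $R_i$ are unipotent, so they fix $y$. Thus $y$ is rational in $\lambda$, with a pole at some $u_i$. The function $z^{1-\nu}\operatorname{Res}_{\lambda=u_i}e^{-\lambda z}y\,d\lambda$ solves the second equation in \eqref{eq:z}, and it is $e^{-zu_i}$ times a non-zero Laurent polynomial. The formal solution with this exponential factor is unique up to scale, so the function is a multiple of $\xi_i$. Hence $\xi_i$ is single-valued, and $S$ and $S^T$ have the same $i$th column. This contradicts indecomposability.

So $\nu\notin\ZZ$, and some $R_iy-y$ is a non-zero multiple of $\phi_i$. By (S3) and indecomposability the subspace contains every $\phi_j$.

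(ii) By (S3), $\ker L_\nu\subset\ker G$. So $\cR_\nu$ maps equivariantly onto $\cY/\ker G$, and the kernel $L_\nu(\ker G)$ consists of fixed vectors. Since $\cR_\nu=\sum(R_i-1)\cR_\nu$, it has no trivial quotient. If its monodromy is finite, it therefore has no non-zero fixed vector. The equivalence follows.

(iii) The form $y^T(\lambda-U)\tilde y$ on $\cS_{1/2}$ does not depend on $\lambda$. It is non-degenerate and invariant, and $\phi_i$ has square $1/\pi$. So $R_i$ is the orthogonal reflection in $\phi_i$, and $\cR_{1/2}^\perp$ is the space of fixed vectors. We have just seen that this meets $\cR_{1/2}$ trivially.
\end{proof}

\subsection{Finite monodromy groups}

\begin{lem}\label{lem:herm}
The group $\Gamma(S,q)$ is finite if and only if $q$ is a root of unity, the $s_{ij}$ are totally real algebraic integers, and the Hermitian matrix $G/(1+q)$ and all its Galois conjugates are positive semi-definite. In that case $\Gamma(S,1)$ is a finite real reflection group.
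\end{lem}

\begin{proof}
Suppose that the group is finite. The eigenvalue $-q$ of $R_i$ is then a root of unity. Take an invariant positive definite Hermitian form $h$ and put $n_i=h(\xi_i,\xi_i)$. As $R_i$ is a unitary reflection, $h(\xi_i,\xi_j)=n_iG_{ij}/(1+q)$. Hermitian symmetry gives $n_is_{ij}=n_j\overline{s_{ij}}$ for $i<j$. So all the $n_i$ are equal, $S$ is real and $G/(1+q)\geq0$. The trace of $R_iR_j$ is $\rank G-2-2q+qs_{ij}^2$, so $s_{ij}$ is an algebraic integer. The same argument applies to every Galois conjugate of the group.

Conversely, let $\mathcal O$ be the ring of integers of $\QQ(q,s_{ij})$. The group preserves the image of $\mathcal O^n$, and in each embedding it preserves a definite form. It is therefore a discrete subgroup of a compact group, and so it is finite. Finally, the real part of $G/(1+q)$ is $(S+S^T)/2$, so the conditions for $q$ imply those for $q=1$.
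\end{proof}

\begin{table}[ht]
\[
\begin{array}{c|c|c|c||c|c|c|c}
k&W&\det(x-w)&r&k&W&\det(x-w)&r\\ \hline
\text{any}&\text{dihedral}&P_q&1&3&D_6&\Phi_2^2\Phi_6^2&4\\
3&A_2&\Phi_3&2&3&E_6&\Phi_3\Phi_6^2&4\\
3&B_2&\Phi_4&2&3&E_7&\Phi_2\Phi_6^3&4\\
3&I_2(5)&P_a\,,\ \Phi_5(a)=0&2&3&E_8&\Phi_6^4&4\\
3&A_3&\Phi_2\Phi_4&3&4&A_2&\Phi_3&2\\
3&B_3,\ H_3&\Phi_2\Phi_6&2&4&A_3&\Phi_2\Phi_4&2\\
3&A_4&\Phi_5&4&4&D_4&\Phi_4^2&2\\
3&D_4&\Phi_2^2\Phi_6&3&5&A_2&\Phi_3&2\\
3&D_4&\Phi_4^2&4&5&I_2(5)&P_{q^2}&2\\
3&F_4,\ H_4&\Phi_6^2&2&5&H_3&\Phi_2P_q&2\\
3&A_5&\Phi_2\Phi_3\Phi_6&4&5&H_4&P_q^2&2\\
3&D_5&\Phi_2\Phi_4\Phi_6&4&&&&
\end{array}
\]
\caption{The exceptional cases. Here $k\geq3$ is the order of $-q=e^{-\pi i\tilde d}$, that is, the denominator of $\tilde d/2$, and $r=\rank G$. The $\Phi_m$ are the cyclotomic polynomials and $P_a=(x-a)(x-a^{-1})$. The dimension $n$ is the rank of $W$.}\label{tab}
\end{table}

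\begin{prop}\label{prop:table}
Let $q\neq\pm1$. Then $\Gamma(S,q)$ is finite if and only if $\Gamma(S,1)$ is a finite reflection group of rank $n$ and $(k,\Gamma(S,1),w)$ appears in Table \ref{tab}. Every line of the table occurs for some $S$.
\end{prop}

\begin{proof}
\emph{Step 1: a condition on eigenvalues.} Suppose that $\Gamma(S,q)$ is finite. A real vector $v$ in the kernel of $S+S^T$ is isotropic for the semi-definite form $G/(1+q)$. So $Gv=0$, whence $(q-1)Sv=0$ and $v=0$. We may therefore assume, in both directions, that $q$ is a root of unity and that $\Gamma(S,1)$ is finite of rank $n$. In this proof we call this irreducible group $W$. By Coxeter's identity $w$ is the product of its $n$ generators, and $S+S^T=S(1-w)$.

Now $G=(S+S^T)(1-w)^{-1}(q-w)$, so $n-r$ is the multiplicity of $q$ as an eigenvalue of $w$. Write $q=e^{i\theta}$ with $|\theta|<\pi$. On the eigenspace of $x=e^{i\alpha}$, with $0<\alpha<2\pi$, the form $G/(1+q)$ is $S+S^T$ multiplied by
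\[
\frac{\sin\frac{\alpha-\theta}2}{2\sin\frac\alpha2\,\cos\frac\theta2}\,.
\]
The eigenvalues come in conjugate pairs. So by Lemma \ref{lem:herm} the group $\Gamma(S,q)$ is finite if and only if
\begin{equation}\label{eq:crit}
\re\sigma(x)\leq\re\sigma(q)\quad\text{for all eigenvalues $x$ of $w$ and all }\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)\,.
\end{equation}

\emph{Step 2: the possible eigenvalues.} If $r=1$, then $q$ and $q^{-1}$ both have multiplicity $n-1$. So $n=2$, and we have the first line of the table. If $r\geq2$ and the group is finite, some $\xi_i,\xi_j$ are neither orthogonal nor proportional modulo $\ker G$. On their span $R_i$ and $R_j$ generate an irreducible finite group. Its image in $PGL_2(\CC)$ is generated by two elements of order $k\geq3$, so it is tetrahedral, octahedral or icosahedral. Thus $k=3,4,5$, and $q$ has order $6,4,10$ respectively. For $x$ of order $m\geq2$, condition \eqref{eq:crit} becomes
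\[
k=3:\ m\leq6\,;\qquad k=4:\ m\leq4\,;\qquad k=5:\ m\leq3\ \text{ or }\ x\in\{q^{\pm1},q^{\pm2}\}\,.
\]
For $k=5$, note first that \eqref{eq:crit} gives $m\leq10$. If $5\nmid m$, then $x$ and $q$ can be conjugated independently, so $2\pi/m\geq3\pi/5$. If $m=5$ or $10$, take $\sigma(q)=e^{3\pi i/5}$.

\emph{Step 3: the possible groups.} The dihedral lines can now be read off. In general, the generators of $W$ meet every conjugacy class of reflections. So, for a Weyl group, their roots and coroots are bases of the root and coroot lattices. Hence $\det(1-w)=\det(S+S^T)$ is the Cartan determinant $f(W)$:
\[
f(A_n)=n+1\,,\quad f(B_n)=2\,,\quad f(D_n)=4\,,\quad f(E_n)=9-n\,,\quad f(F_4)=1\,.
\]
The same holds over the integers of $\QQ(\sqrt5)$, up to units, with $f(I_2(5))=\sqrt5$, $f(H_3)=2$ and $f(H_4)=1$.

For a Weyl group $\det(x-w)$ has rational coefficients. By Step 2 it is a product of polynomials $\Phi_m$ with $m\leq6$, $m\leq 4$ or $m\leq3$ for $k=3$, $4$ or $5$.
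\begin{itemize}
\item In type $A_n$ the element $w$ has no fixed vector, so it is an $(n+1)$-cycle and $n\leq5$.
\item In types $B_n$ and $D_n$ the polynomial is $\prod(x^{a_j}+1)$ with $a_j\leq3$. Its value at $1$ shows that there is one factor for $B_n$ and there are two for $D_n$.
\item The polynomials $\Phi_2,\dots,\Phi_6$ take the values $2,3,2,5,1$ at $1$. For $E_6,E_7,E_8,F_4$ the degree and $f(W)$ then leave only the polynomial in the table.
\end{itemize}
For $H_3$, the element $-w$ is a rotation of the icosahedron. It is not the identity, since $S\neq S^T$, and it is not of order two, since $w$ fixes no vector. So $w$ has eigenvalues $-1,x^{\pm1}$ with $x$ of order $6$ or $10$. For $H_4$ each $1-x$ is a unit, so the order of $x$ is not a prime power. In both cases Step 2 gives $x=q^{\pm1}$. This yields exactly the table, and every line satisfies \eqref{eq:crit}.

\emph{Step 4: existence.} The dihedral lines are clear. Elements with the listed polynomials exist in the Weyl groups by \cite{C}. In $H_3$ they are negatives of rotations, and in $H_4$ they are left multiplications by elements of the binary icosahedral group. The reflection length of an element is the codimension of its fixed space \cite{C}, so each of them is a product of $n$ reflections. These generate a subgroup $W'$ of rank $n$ with $f(W')=f(W)$, where $f$ is multiplicative over components. In types $A,D,E$ the root lattices then coincide, so $W'=W$. For $B_3,F_4,H_3,H_4$ the values of $f$ above also force $W'=W$. Take for $S+S^T$ the Gram matrix of the $n$ roots, normalized to have square $2$.
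\end{proof}

By the list of Shephard and Todd \cite{ST}, the group $\Gamma(S,q)$ is then cyclic or one of $G_4$, $G_5$, $G_8$, $G_{16}$, $G_{20}$, $G_{25}$, $G_{32}$. We shall not need this.

\section{Classification of algebraic Legendre fields}\label{sec:alg}

\subsection{From algebraic fields to finite groups}

When $S+S^T$ is degenerate, $\Gamma(S,1)$ can be finite while $W$ is infinite. This does not happen if $V$ is algebraic. The proof uses a theorem of Lewis and Reiner \cite[Corollary 1.4]{LR}: in a finite real reflection group, a factorization into reflections that is not of minimal length can be changed by Hurwitz moves into one whose first two factors are equal.

\begin{lem}\label{lem:W}
If $V$ is algebraic and $\Gamma(S,1)$ is finite, then $W$ is finite.
\end{lem}

\begin{proof}
Put $K=\ker(S+S^T)$. By Lemma \ref{lem:reduce} it is enough to show that $L_{1/2}K=0$. Call a basis of $\cY$ distinguished if it arises from $(\xi_i)$ by mutations and changes of sign. Call $v\in K$ special if $v=\xi_{i+1}-\xi_i$ in some distinguished basis.

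We first show that the special vectors span $K$. Let a non-zero $x\in K$ involve $m$ members of a distinguished basis. By mutations we can make these members consecutive without changing them. Their images in $\cY/K$ are linearly dependent roots, so the product of their reflections has reflection length less than $m$. Mutations induce Hurwitz moves on the reflections. So, by the theorem just quoted, mutations among the $m$ vectors make the difference of the first two special, after a change of sign. Subtracting a multiple of this difference from $x$ lowers $m$, and we conclude by induction.

Now let $v=\xi_{i+1}-\xi_i$ be special. As $V$ is algebraic, it can be continued along a generic representative of any braid. By (S2) we may thus assume that the basis is that of (S1). Then $s_{i,i+1}=2$, and up to signs the mutation sends $(\xi_i,\xi_{i+1})$ to $(\xi_i-v,\xi_{i+1}-v)$. Also $\chi(\xi_j,v)$ is $1$ for $j=i,i+1$, and is $0$ otherwise, by triangularity and because $v\in K$. Some power of the elementary braid returns $u$ and $V$ to their initial values, and so induces an automorphism of $\cY$. After squaring to remove the signs, this automorphism is
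\[
\tau(\xi)=\xi+c\,\chi(\xi,v)\,v\,,\qquad c\neq0\,.
\]

Let $\cY_+$ consist of the solutions that are $O(|z|^\epsilon)$ at $z=0$ for some $\epsilon>0$. Let $\cY_0$ consist of those that are $O(|z|^{-\epsilon})$ for all $\epsilon>0$. Their dimensions are the numbers of eigenvalues with $\re\mu_\alpha>0$ and with $\re\mu_\alpha\geq0$. These add up to $n$ because $V$ is skew. Since $\chi(\cY_+,\cY_0)=0$, the space $\cY_0$ is the orthogonal of $\cY_+$.

The first equation in \eqref{eq:z} is holomorphic at $z=0$, so $\tau$ preserves $\cY_+$. Hence $v\in\cY_+$ or $\chi(\cY_+,v)=0$, and in both cases $v\in\cY_0$. As $wv=v$, the function $z^{-1/2}v$ is single-valued. It is $o(1/z)$ at the origin, so it is entire, and $L_{1/2}v=0$ by Cauchy's theorem.
\end{proof}

\subsection{From finite groups to algebraic fields}

Suppose that $W$ is finite. The monodromy of $\cS_{1/2}$ at $\lambda=\infty$ is then diagonalizable. By the normal form at a Fuchsian singularity, $\cS_{1/2}$ has a basis
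\begin{equation}\label{eq:inf}
y_\alpha=\lambda^{-\mu_\alpha-1/2}\bigl(\psi_\alpha+O(1/\lambda)\bigr)\,,\qquad V\psi_\alpha=\mu_\alpha\psi_\alpha\,,
\end{equation}
where the brackets are power series in $1/\lambda$ and the $\psi_\alpha$ are independent. The coefficient in the equation $\nabla_Xy=-C_X(U-\lambda)^{-1}(V+\frac12)y$ vanishes at $\lambda=\infty$. So \eqref{eq:inf} persists as $u$ varies, and the $\psi_\alpha$ are flat.

\begin{lem}\label{lem:alg}
Suppose that $W$ is finite.
\begin{itemize}
\item[(i)] All elements of $\cS_{1/2}$ are algebraic, and so are $V$ and the $\psi_\alpha$.
\item[(ii)] If $\nu\notin\ZZ$ and $\cR_\nu$ has finite monodromy, then all its elements are algebraic.
\end{itemize}
\end{lem}

\begin{proof}
Let the columns of $Y$ be the basis \eqref{eq:inf} in case (i), and any basis of $\cR_\nu$ in case (ii). Write its monodromy in $\lambda$ as $Y\mapsto Y\rho(g)$. The image of $\rho$ is finite, so a subgroup of finite index in the pure braid group fixes $\rho$. Over the corresponding finite cover of the configuration space of the $u_i$, the fundamental group of the family of punctured lines is a semi-direct product, and $\rho$ extends to it. By Riemann's existence theorem the associated Galois cover is algebraic. Hilbert's Theorem 90 then gives a square matrix $Z(u,\lambda)$ of algebraic functions, generically invertible, with monodromy $\rho$.

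For generic $u$ the matrix $Q=YZ^{-1}$ is rational in $\lambda$. Its poles lie at points that depend algebraically on $u$, and their orders are bounded. So $Q$ involves finitely many unknown coefficients. We shall characterize $Y$ among the matrices $QZ$ by linear conditions whose coefficients are algebraic in $u$. Cramer's rule then shows that $Y$ is algebraic. Note that the coefficient $N_i$ of $(\lambda-u_i)^{-\nu}$ in $Y$ is a constant matrix.

(i) We require that $QZ$ is holomorphic away from the $u_i$, that $QZ-N_i(\lambda-u_i)^{-1/2}$ is bounded at $u_i$, and that the $\alpha$th column is $O(\lambda^{-\mu_\alpha-1/2})$ at infinity. Let $D$ be the difference of two such matrices. Then $DY^{-1}$ is single-valued, and it is bounded at infinity by \eqref{eq:inf}. It is also bounded at $u_i$, because $Y^{-1}$ is a matrix independent of $\lambda$ times $Y^T(\lambda-U)$, and only the $i$th row of $Y$ is unbounded there. So $D=AY$ with $A$ independent of $\lambda$. As $A\phi_i$ is bounded at $u_i$, we get $Af_i=0$ for all $i$, and $D=0$. Thus $Y$ is algebraic. So are its leading coefficients $\psi_\alpha$ and the matrix $V=(U-\lambda)Y'Y^{-1}-\frac12$.

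(ii) We require that $QZ$ solves \eqref{eq:O2}, whose coefficients are algebraic by (i), and that its coefficient of $(\lambda-u_i)^{-\nu}$ is $N_i$. The difference $D$ of two such matrices is holomorphic at every $u_i$, so $D\rho(g)=D$ for all $g$. Since $\cR_\nu$ has no trivial quotient, $D=0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $M$ be a semi-simple Frobenius or generalized Frobenius manifold of dimension $n\geq2$ with indecomposable Stokes matrix. It has a non-elementary algebraic Legendre field of charge $\tilde d$ if and only if its reflection group $W$ is finite and one of the following holds.
\begin{itemize}
\item[(a)] The charge $\tilde d=2m+1$ is an odd integer, and no $\mu_\alpha\in\frac12+\ZZ$ satisfies $|\mu_\alpha|\leq-\tilde d/2$.
\item[(b)] The number $\tilde d/2$ is rational with denominator $k\geq3$, the group $W$ has rank $n$, the triple $(k,W,w)$ appears in Table \ref{tab}, and no $\mu_\alpha+\tilde d/2$ is a non-positive integer.
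\end{itemize}
In case (a) the space of algebraic solutions is $\nabla_e^m\,\cS_{1/2}$ if $m\geq0$, and is the whole of $\cS_{\tilde d/2}$ if $m\leq0$. In case (b) it is $\cR_{\tilde d/2}$, whose dimension $r$ is given in the table.
\end{thm}

\begin{proof}
Suppose that such a field exists. Then $V$ is algebraic. By Lemmas \ref{lem:reduce}, \ref{lem:herm} and \ref{lem:W}, $\nu\notin\ZZ$, the space $\cR_\nu$ has finite monodromy and $W$ is finite. Conversely, by Lemma \ref{lem:alg} these three conditions make $\phi_1$ a non-elementary algebraic field. Under the same conditions, any algebraic $y$ differs from the average of its orbit by an element of $\cR_\nu$, so
\begin{equation}\label{eq:split}
y\in\cR_\nu+\{\text{elementary fields}\}\,.
\end{equation}
We may thus assume that $W\cong\Gamma(S,1)$ is finite and $\nu\notin\ZZ$. It remains to decide when $\cR_\nu$ has finite monodromy, and to find the elementary fields. For the latter, a series $\sum a_l\lambda^l$ solves \eqref{eq:O2} if and only if
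\begin{equation}\label{eq:rec}
(l+1)\,Ua_{l+1}=(V+\nu+l)\,a_l\,.
\end{equation}
In particular, the leading coefficient of a polynomial solution of degree $j$ is an eigenvector of $V$ with eigenvalue $-\nu-j$.

\emph{Case $q\neq1$.} By Proposition \ref{prop:table}, $\Gamma(S,q)$ is finite exactly in the tabulated cases. There $w$ is diagonalizable, so $\cY$ has a basis of the form $z^{\mu_\alpha}(\psi_\alpha+O(z))$. The kernel of $G=S(q-w)$ is spanned by the members with $\mu_\alpha+\nu\in\ZZ$. On such a member $L_\nu$ is a residue at $z=0$, and this residue vanishes if and only if $\mu_\alpha+\nu\geq1$. By Lemma \ref{lem:reduce}(ii), finite monodromy is therefore equivalent to (b). Under (b) there are no non-zero polynomial solutions, so by \eqref{eq:split} the algebraic solutions form $\cR_\nu$.

\emph{Case $\nu=m+\frac12$ with $m\geq0$.} The condition on the $\mu_\alpha$ in (a) is empty. The space $\partial_\lambda^m\cS_{1/2}$ consists of algebraic fields and contains $\cR_\nu$. By \eqref{eq:split} it suffices to show that it contains every polynomial solution $y$. Let $y$ have degree $j$ and leading coefficient $\psi$. By \eqref{eq:inf} some element of $\cS_{1/2}$ is a Laurent series at infinity with leading term $\psi\lambda^{j+m}$. Its polynomial part also lies in $\cS_{1/2}$, because \eqref{eq:rec} decouples at $l=-1$. Subtracting a multiple of the $m$th derivative of this part lowers the degree of $y$, and we conclude by induction.

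\emph{Case $\nu=m+\frac12$ with $m<0$.} The spectrum is symmetric, so (a) says that $V+\nu'$ is invertible for $\nu'=\nu,\nu+1,\dots,-\frac12$. If this holds, each map $\partial_\lambda:\cS_{\nu'}\to\cS_{\nu'+1}$ has the inverse $(V+\nu')^{-1}(U-\lambda)$. So all of $\cS_\nu$ is algebraic.

If it fails, then $j=\mu_\alpha+\frac12$ is an integer with $1\leq j\leq|m|$ for some $\alpha$. By Lemma \ref{lem:reduce}(iii), the solution $y_\alpha=\lambda^{-j}(\psi_\alpha+\cdots)$ is a polynomial plus $\partial_\lambda^{|m|}\phi$, with $\phi\in\cR_\nu$. If $\cR_\nu$ had finite monodromy, $\phi$ would have a Puiseux expansion at infinity. But the $|m|$th derivative of such an expansion has no term in $\lambda^{-j}$. So the monodromy is infinite.
\end{proof}

Taking $\delta=e$, we see that $M$ itself is algebraic and non-elementary if and only if $W$ is finite, (a) or (b) holds for its charge $d$, and $e$ is a non-elementary member of the stated space. We now show that no line of the table is empty.

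\begin{prop}\label{prop:exist}
Every line of Table \ref{tab} is realized by a manifold $M$ with all $|\mu_\alpha|<\frac12$. If $\tilde d>5$ gives the value of $q$ in that line and $0\neq\delta\in\cR_{\tilde d/2}$, then $M_\delta$ has an algebraic prepotential.
\end{prop}

\begin{proof}
Take $S$ from Proposition \ref{prop:table}, and real unit row vectors $a_i$ with $2a_ia_j^T=(S+S^T)_{ij}$. Fix $u$ as in Section \ref{sec:mono}. Consider row-valued functions of $\lambda$ whose monodromy around $u_i$ is the reflection in $a_i$. The locally bounded ones are the sections of a rank $n$ bundle on $\PP^1$. Its local exponents lie in $[0,1)$. They add up to $\frac12$ at each $u_i$, and to $\frac n2$ at infinity, since $w$ is real and has no eigenvalue $1$. So the bundle has degree $-n$. A global section is constant on the compact Galois cover, hence invariant, hence zero. The bundle is therefore $\mathcal O(-1)^n$ and has no cohomology.

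It follows that for each $j$ there is a unique such row $\rho_j$ that is bounded except for a term $(\lambda-u_j)^{-1/2}a_j$ at $u_j$. It vanishes at infinity. Let $Y$ be the matrix with rows $\rho_j$. Comparing singular parts gives
\[
(U-\lambda)Y'=(V+\tfrac12)Y\,,\qquad YY^T=(\lambda-U)^{-1}
\]
for some constant matrix $V$. Differentiating the second identity gives $V+V^T=0$. All solutions vanish at infinity, so $\mu_\alpha+\frac12>0$, and $|\mu_\alpha|<\frac12$ by symmetry. Theorem \ref{thm:germs} provides a germ $M$ with these $U$ and $V$. At $\nu=\frac12$ we have $\phi_i=\pi^{-1/2}Ya_i^T$, so by (S3) its Stokes matrix is $S$.

For $\tilde d>5$ condition (b) holds, so $\delta$ is algebraic. On $M_\delta$ the flat coordinates $t^\alpha$ and the functions $F_{\alpha\beta}$, $F_\alpha$, $F$ have degrees
\[
1-\nu-\mu_\alpha\,,\qquad 1+\mu_\alpha+\mu_\beta\,,\qquad 2-\nu+\mu_\alpha\,,\qquad 3-2\nu\,,
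\]
none of which is zero. After a translation the $t^\alpha$ are thus multiples of the components of $E=U\delta$ in the basis $\psi_\alpha$, and so they are algebraic in $u$. So are the third derivatives $F_{\alpha\beta\gamma}=\sum_i\psi_{i\alpha}\psi_{i\beta}\psi_{i\gamma}/\delta_i$. Three applications of Euler's identity give an algebraic $F$.
\end{proof}

\begin{cor}
Let $M$ be a non-elementary, algebraic, semi-simple generalized Frobenius manifold with indecomposable Stokes matrix, and suppose that its charge $d$ is not an odd integer. Then $n\leq8$. If $n\geq3$, then $d/2$ has denominator $3$, $4$ or $5$; if $n\geq5$, the denominator is $3$. Each dimension from $2$ to $8$ occurs with an algebraic prepotential.
\end{cor}

\section{Examples}

\subsection{Algebraic examples}

\begin{ex}
For the orbit space $\CC^2/I_2(N)$ the eigenvalues of $w$ are $e^{\pm2\pi i/N}$. In the range $1<\tilde d<2$, the lines of Table \ref{tab} with $n=r=2$ give
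\[
N=3:\ \tilde d=\tfrac43,\ \tfrac32,\ \tfrac65,\ \tfrac85\,;\qquad N=4:\ \tilde d=\tfrac43\,;\qquad N=5:\ \tilde d=\tfrac43,\ \tfrac65\,.
\]
These are the seven exceptional values of \cite[Example 4.1]{BFKPS}. The first line of the table gives further cases, in which only one point of the projective line of Legendre fields is algebraic. The simplest has $\tilde d=2\pm d$, where $d=1-2/N$, and the metric
\[
(u_1-u_2)^{\tilde d-2}(u_1u_2)^{-\tilde d}\,\bigl(u_2^2\,du_1^2-u_1^2\,du_2^2\bigr)\,.
\]
\end{ex}

\begin{ex}
Let
\[
S=\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad
A=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\]
Since $AA^T=3$, the form $S+S^T$ is even, unimodular and positive definite, and $\det(x-w)=\Phi_6^4$. This is the line $E_8$. The manifold of Proposition \ref{prop:exist} has spectrum $\pm\frac13$, each value occurring four times. For $\tilde d=2j/3$, with $j\geq2$ prime to $3$, the algebraic Legendre fields form a $\PP^3$ inside the $\PP^7$ of all Legendre fields. For $j\geq8$ the resulting prepotentials are algebraic.
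\end{ex}

\subsection{A manifold above no Frobenius manifold}

\begin{ex}\label{ex:three}
On $x\neq0$ take $\eta=2\,dx\,dz+dy^2$ and
\[
F=\tfrac12(x^2z+xy^2)-\tfrac12x^2y\log x+\tfrac14x^3\log^2x\,,\qquad
E=x\,\partial_x+(x+y)\,\partial_y+(z-y)\,\partial_z\,.
\]
Then $E(F)=3F$ and $\Lie_E\eta=2\eta$. Each tangent algebra is $\CC[\epsilon]/(\epsilon^3)$, with
\[
\partial_x=1+F_{xxy}\,\epsilon+(F_{xxx}-F_{xxy}^2)\,\epsilon^2\,,\qquad\partial_y=\epsilon\,,\qquad\partial_z=\epsilon^2\,.
\]
So this is a generalized Frobenius manifold of charge $0$, and it is nowhere a product. The only eigenvectors of $\mu$ are the multiples of the nilpotent field $\partial_z$. Hence no open subset is a homogeneous Legendre transform of a Frobenius manifold.

Dimension three is the smallest in which this can happen. In dimension two $\mu$ has an eigenbasis of isotropic vectors. If the algebra is semi-simple both of them are invertible, and if it is local at least one is.
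\end{ex}

\section{Comments}

Theorem \ref{thm:main} leaves two situations aside. The first is that of elementary manifolds. If $\nabla_e^me$ is the last non-zero derivative of the unity, then it is flat and homogeneous, so the unity is obtained from a flat field by $m$ integrations. For $m=0$, deciding algebraicity is the problem of classifying algebraic Frobenius manifolds, which is not addressed here.

The second is that of a decomposable Stokes matrix. Some restriction is needed for the bound $n\leq8$, because a product of algebraic manifolds of equal charge is algebraic. For $\nu\notin\frac12\ZZ$, the proofs of Lemma \ref{lem:reduce} and Proposition \ref{prop:table} still show that every block of size at least two whose reflections move an algebraic field belongs to Table \ref{tab}. We have not determined how such blocks can be coupled when the spectrum is resonant.

\end{document}
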